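# Dimension bounds chromatic height for Legendrians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Morava K-theory at the prime $p$ and height $h$ is algebraic on every closed Legendrian of dimension $n<2p^h$ in a jet bundle. In this range every bounded mod $p$ sheaf lifts to connective Morava K-theory, and every sheaf of $K(h)$-modules has a periodic mod $p$ counterpart. For $p\ge 5$, the range of the lifting theorem is optimal at every height. As applications, we prove a Wu formula for the Milnor operations on generating family spectra, and we show that only finitely many Morava K-theories can detect a Legendrian that carries no integral sheaves. In dimension at most three, none can.

## 1. Introduction

The homological invariants of Legendrians are expected to come from invariants in stable homotopy theory. Tanaka and Traynor [TT] confirmed this for generating families. To a Legendrian $\Lambda$ with a linear-at-infinity generating family $f$ they attach a spectrum $C(\Lambda,f)$ whose homology is generating family homology. They ask whether linearized contact homology also lifts to spectra, and they point to Steenrod operations as a source of new information. This leaves a basic problem.

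**Question 1.1.** Which homological invariants of a Legendrian lift to spectra, and when can a lift contain more information than the invariant it lifts?

We study this question for the Morava K-theories, the prime fields of stable homotopy theory. Our bounds depend only on the dimension of the Legendrian. They do not involve the number of Reeb chords, their degrees, or the fiber dimension of a generating family.

Let $B$ be a closed $n$-manifold or $\mathbb R^n$, and let $\Lambda\subset J^1B$ be a closed Legendrian. For a ring spectrum $R$, let $\mathrm{Sh}_\Lambda(R)$ be the $\infty$-category of sheaves of $R$-modules on $B\times\mathbb R_z$ that vanish for $z\ll0$ and have microsupport at infinity in $\Lambda$. Stalks may be unbounded and of infinite rank. This category is a Legendrian isotopy invariant.

A generating family defines an object of $\mathrm{Sh}_\Lambda(\mathbb S)$. For $\Lambda\subset\mathbb R^{2n+1}$ spin with vanishing Maslov class, $\mathrm{Sh}_\Lambda(\mathbb F_p)$ is the derived category of the Chekanov–Eliashberg algebra with loop space coefficients [GPS, AE]. Graded augmentations therefore give examples of bounded sheaves. No proof below uses this comparison.

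Fix a prime $p$ and a height $h\ge1$, and put
$$q=2p^h-2.$$
Fix an associative multiplication on $K(h)$ (see [An]), and let $k(h)$ be its connective cover. Then $\pi_*k(h)=\mathbb F_p[v]$ with $|v|=q$.

### 1.1. Main results

Call $\mathcal W\in\mathrm{Sh}_\Lambda(\mathbb F_p)$ *bounded* if only finitely many of its homotopy sheaves are non-zero. A *lift* of $\mathcal W$ is a bounded below $\mathcal M\in\mathrm{Sh}_\Lambda(k(h))$ with an equivalence $\mathbb F_p\otimes_{k(h)}\mathcal M\simeq\mathcal W$.

**Theorem 1.2 (Lifting).** *If $n<2p^h$, every bounded object of $\mathrm{Sh}_\Lambda(\mathbb F_p)$ has a lift to $k(h)$. If $n\le 2p^h-2$, the lifts can be chosen so that every morphism, of any degree, lifts as well.*

**Theorem 1.3 (Sharpness).** *Let $p\ge5$. For every $n\ge2p^h$ there is a closed $n$-dimensional Legendrian in a jet bundle carrying a bounded $\mathbb F_p$-sheaf with no lift to $k(h)$. For $n=2p^h$ it can be taken to be a sphere in $J^1\mathbb{CP}^{p^h}$.*

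So for $p\ge5$, lifting is unobstructed on all $n$-dimensional Legendrians if and only if $n<2p^h$.

The next theorem goes in both directions. Regard $\mathbb F_p[v^{\pm1}]$ as a dg algebra with zero differential, so that its modules are $q$-periodic chain complexes.

**Theorem 1.4 (Algebraicity).** *Suppose $n<2p^h$. For every object of $\mathrm{Sh}_\Lambda(K(h))$ there is an object of $\mathrm{Sh}_\Lambda(\mathbb F_p[v^{\pm1}])$ whose microstalks have the same homotopy groups, and conversely. If $n\le2p^h-2$, this correspondence is a bijection on isomorphism classes.*

**Corollary 1.5.**

1. *If $n<2p^h$, then $\mathrm{Sh}_\Lambda(K(h))=0$ if and only if $\mathrm{Sh}_\Lambda(\mathbb F_p)=0$.*
2. *Suppose $\mathrm{Sh}_\Lambda(\mathbb Z)=0$ and $\mathrm{Sh}_\Lambda(\mathbb S)\ne0$. Then the set of pairs $(p,h)$ with $\mathrm{Sh}_\Lambda(K(h))\ne0$ is non-empty, and each of its elements satisfies $2p^h\le n$.*
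3. *If $n\le3$, then $\Lambda$ carries a non-zero sheaf of spectra if and only if it carries a non-zero sheaf of $\mathbb Z$-modules.*

We next turn to Steenrod operations. For a sheaf of spectra $\mathcal G$ with finite stalks, put $\bar{\mathcal G}=\mathbb F_p\otimes\mathcal G$. The groups $\mathrm{Hom}^*(\bar{\mathcal G},\bar{\mathcal G}')$ are the mod $p$ homology groups of the mapping spectrum $\mathrm{map}(\mathcal G,\mathcal G')$. They therefore carry the Milnor operation $Q_h$, of degree $q+1$.

**Theorem 1.6 (Wu formula).** *Suppose $n\le2p^h-2$. To each $\mathcal G\in\mathrm{Sh}_\Lambda(\mathbb S)$ with finite stalks one can assign a class $w_h(\mathcal G)\in\mathrm{Hom}^{q+1}(\bar{\mathcal G},\bar{\mathcal G})$ such that*
$$Q_h\,x=w_h(\mathcal G')\,x-(-1)^i\,x\,w_h(\mathcal G)\qquad\text{for all }x\in\mathrm{Hom}^i(\bar{\mathcal G},\bar{\mathcal G}').$$
*If the endomorphism algebras of $\bar{\mathcal G}$ and $\bar{\mathcal G}'$ vanish in degrees $jq+1$ for all $j\ge1$, then the Atiyah–Hirzebruch spectral sequence for $K(h)_*\mathrm{map}(\mathcal G,\mathcal G')$ collapses.*

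Let $f_0,f_1\colon B\times\mathbb R^N\to\mathbb R$ be linear-at-infinity generating families of equal or disjoint Legendrians. Their difference function is $\delta(x,\eta,\tilde\eta)=f_1(x,\tilde\eta)-f_0(x,\eta)$. For small $\epsilon>0$ and large $\omega$, set
$$C(f_0,f_1)=\Sigma^{-N}\Sigma^\infty\big(\delta^{\le\omega}/\delta^{\le-\epsilon}\big).$$
Then $C(\Lambda,f)=C(f,f-c)$ for small $c>0$.

**Corollary 1.7.** *Suppose that $f_0$ and $f_1$ each extend over a Lagrangian filling, in the sense of [TT]. If $n\le2p^h-3$, then*
$$\dim_{K(h)_*}K(h)_*C(f_0,f_1)=\dim_{\mathbb F_p}H_*(C(f_0,f_1);\mathbb F_p).$$
*In particular, if this number is non-zero, then $C(f_0,f_1)$ has chromatic type at most $h$ at $p$.*

**Remark 1.8.** Tanaka and Traynor suggest that, without fillings, every finite spectrum occurs for some pair, even when $B$ is a point [TT, §1.3]. Corollary 1.7 shows that for fillable pairs the type grows at most logarithmically with $n$.

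### 1.2. Examples

**Example 1.9.** Let $n\le3$. Then $n<2p^h$ for all $p$ and $h$. Every bounded mod $p$ sheaf on a Legendrian knot, surface or three-manifold lifts to every $k(h)$, whether or not it comes from a generating family.

**Example 1.10.** Let $B=S^{2p^h+1}/C_p$. For a generator $x\in H^1(B;\mathbb F_p)$ we have $Q_hx=(\beta x)^{p^h}\ne0$. The sheaf $\mathbb S_{\{z\ge0\}}$ on the zero section has the graded commutative algebra $H^*(B;\mathbb F_p)$ as its mod $p$ endomorphisms. So the Wu formula fails in dimension $2p^h+1$, at every prime. Corollary 1.7 fails there too, because the fillable cubic generating family of [TT, §1.2] has spectrum $\Sigma^\infty\Sigma B_+$.

### 1.3. Future directions

We do not determine whether the range in Theorem 1.2 is optimal for $p=2,3$. We also do not claim that the bound in Corollary 1.5 is optimal. It would be interesting to find the corresponding bounds for microlocal sheaves on Weinstein manifolds.

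### 1.4. Context and history

Microlocal sheaves of spectra were developed by Jin and Treumann [JT] and by Jin [J]. Courte and Shende [CS] use them to classify generating functions. For Legendrian knots, the passage from augmentations to generating families goes through normal rulings [FR].

Lazarev and Sylvan [LS] showed that vanishing of the wrapped Fukaya category can depend on the prime. Ward [Wa] gives a Weinstein manifold whose Fukaya category has no spherical lift. Abouzaid and Blumberg [AB] use Morava K-theory of large height to recover mod $p$ homology in Hamiltonian Floer theory. The question here is how large the height must be, uniformly over all Legendrians of a given dimension.

The closest earlier work is in homotopy theory. Bousfield [Bo] and Franke [Fr] observed that a homotopy theory is algebraic when its coefficients are sparse compared with its homological dimension. Patchkoria and Pstrągowski [PP] proved a general theorem of this kind, and our obstruction theory follows that tradition.

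Their theorem applies to constructible sheaves on $B\times\mathbb R$ when $n\le2p^h-4$, and a plain dimension count gives lifts when $n\le2p^h-2$. Two further ideas give the full range. First, ordering barcodes removes the contribution of the $z$-direction to the obstructions (Section 3). Second, the microsupport condition can be tested in codimension two (Lemma 2.4).

## 2. Sheaves and finite diagrams

### 2.1. Sheaf background

Put $X=B\times\mathbb R$, with covectors $(\xi,\zeta)$, and identify $J^1B$ with $\{\zeta>0\}\subset S^*X$. If $B=\mathbb R^n$, we replace it by $S^n$, which does not change $\mathrm{Sh}_\Lambda$. We write $SS$ for the microsupport at infinity and $\mathrm{Hom}^i=\pi_{-i}\mathrm{map}$. Constructible sheaves may have arbitrary stalks.

We use the following facts from [KS] and [GKS]. See [JT] for coefficients in spectra.

* **(F1)** A Legendrian isotopy induces equivalences of the categories $\mathrm{Sh}_\Lambda(R)$. They preserve boundedness and commute with change of rings.
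* **(F2)** For a sheaf constructible with respect to a subanalytic Whitney stratification, $SS$ is the closure of the set of generic conormal covectors at which the microstalk $\mu$ is non-zero. Over a stratum of codimension $c$, the functor $\mu$ is a finite limit of stalks. It takes a sheaf of abelian groups to a spectrum with homotopy in degrees $[-c,0]$.
* **(F3)** If, within an open subset of $S^*X$, the microsupport lies in the conormal of a submanifold, then it is a union of connected components of that part of the conormal.

**Assumption 2.1.** The Legendrian $\Lambda$ is real analytic. Outside a subset of $\Lambda$ of dimension at most $n-2$, the front map $\Lambda\to X$ is locally an immersion or a cusp edge.

The second condition follows from an open and dense transversality condition, and analytic approximation is [CE, Corollary 6.25]. By (F1), the assumption costs nothing.

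### 2.2. Discretization

The front $\Phi\subset X$ is compact and subanalytic. It has finite fibers over $B$, because $z$ is locally constant on the fibers of $\Lambda\to B$.

**Choice 2.2.** Choose continuous subanalytic functions $z_1\le\dots\le z_r$ on $B$ whose graphs cover $\Phi$. Choose a subanalytic triangulation of $B$ in which each set $\{z_j=z_{j+1}\}$ is a subcomplex. Put $z_{r+1}=+\infty$.

To find the functions, triangulate $B$ so that $\Phi$ is a union of continuous graphs over each open simplex. Each graph extends to the closed simplex, since $\Phi$ has finite fibers. Extend these functions to $B$ and sort them.

Let $P$ be the poset of open simplices, with $e\to e'$ when $e\subset\overline{e'}$. Its chains have length at most $n$. Let $I$ be the poset $r\to r-1\to\dots\to1$. Define the *bands*
$$b(e,j)=\{(x,z):x\in e,\ z_j(x)\le z<z_{j+1}(x)\}.$$

A *diagram* is a functor on $P\times I$. Call it *reduced* if $F(e,j+1)\to F(e,j)$ is an equivalence whenever $b(e,j)$ is empty.

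Let $P'\subset P\times I$ index the non-empty bands. Its inclusion has a right adjoint, which sends $(e,j)$ to $(e,j')$ for the least $j'\ge j$ with $b(e,j')\ne\emptyset$. So reduced diagrams are the same as functors on $P'$.

Sending a point to its band defines a map $\rho\colon\{z\ge z_1\}\to P'$, continuous for the topology of upward closed sets. For a reduced diagram $F$, let $\rho^*F$ be the pullback, extended by zero to $X$.

**Lemma 2.3.** *The functor $\rho^*$ is fully faithful on reduced diagrams of $R$-modules, and its image contains $\mathrm{Sh}_\Lambda(R)$. It commutes with truncations and change of rings. Each $\rho^*F$ is constructible and has $SS\subset\{\zeta\ge0\}$.*

*Proof.* The stalks of $\rho^*F$ are the values of $F$, which gives the compatibilities and constructibility. The sets
$$O(e,j)=\{(x,z):x\in\mathrm{star}(e),\ z<z_{j+1}(x)\}$$
are stable under downward translation. Hence $\zeta\ge0$ on the microsupport, by [KS, Proposition 5.2.3].

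Let $\mathcal F$ be either some $\rho^*F$ or an object of $\mathrm{Sh}_\Lambda(R)$. We claim that $\mathcal F(O(e,j))\to\mathcal F_y$ is an equivalence for every $y\in b(e,j)$. This says that the unit and counit for $\rho^*$ are equivalences on the objects in question, which proves the lemma.

Since $b(e,j)$ is non-empty, we have $z_j<z_{j+1}$ on all of $\mathrm{star}(e)$. Choose a continuous function $g$ strictly between them. Between $z_j$ and $z_{j+1}$, the sheaf $\mathcal F$ is pulled back from a $P$-constructible sheaf on the star. So restriction from $O(e,j)$ to $\{z\le g\}$ is an equivalence on sections.

The projection from $\{z\le g\}$ to the star is proper on the support of $\mathcal F$. On a vertical line, the condition $\zeta\ge0$ says that sections over $(-\infty,z]$ equal the stalk at $z$. Proper base change now gives
$$\mathcal F(O(e,j))\simeq\Gamma(\mathrm{star}(e);\mathcal F|_{z=g}),$$
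which is the stalk at $(x,g(x))$ for $x\in e$. The same condition on vertical lines identifies this with the stalk at any point of $b(e,j)$. ∎

### 2.3. Testing microsupport in codimension two

**Lemma 2.4.** *Let $F,F'$ be diagrams of spectra with $\tau_{[t,t+1]}F\simeq\tau_{[t,t+1]}F'$ for every integer $t$. If $F$ is reduced and $SS(\rho^*F)\subset\Lambda$, then the same holds for $F'$.*

*Proof.* Reducedness depends only on homotopy groups. Put $\mathcal F=\rho^*F$ and $\mathcal F'=\rho^*F'$. Choose a subanalytic Whitney stratification with connected strata, compatible with $\Phi$ and with the bands. The homotopy sheaves of $\mathcal F$ and $\mathcal F'$ agree, so $\mathcal F'$ is locally constant away from $\Phi$.

Let $\mu$ be the microstalk at a generic covector outside $\Lambda$, over a stratum of codimension at most two. By (F2), the spectral sequence
$$\pi_{-s}\,\mu(\pi_t\mathcal F)\Longrightarrow\pi_{t-s}\,\mu(\mathcal F)$$
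is concentrated in $0\le s\le2$. Its only differential is $d_2$, which is induced by the $k$-invariants of the truncations $\tau_{[t,t+1]}\mathcal F$. Since $\mu(\mathcal F)=0$, it follows that $\mu(\mathcal F')=0$.

Suppose that $SS(\mathcal F')\not\subset\Lambda$. Let $S$ be a stratum of largest dimension that has a generic conormal covector in $SS(\mathcal F')\setminus\Lambda$. By the above, $S\subset\Phi$ and $\dim S\le n-2$. By maximality, near $S$ we have
$$SS(\mathcal F')\setminus\Lambda\subset S^*_SX.$$

The conormal $S^*_SX$ is a connected $n$-manifold. Its intersection with $\Lambda$ has dimension at most $n-2$, by Assumption 2.1, since the front map is locally injective at immersed points and cusp edges. So $S^*_SX\setminus\Lambda$ is connected, and by (F3) it lies entirely in $SS(\mathcal F')$.

But $S\to B$ is finite-to-one, so $S$ has a conormal covector with $\zeta<0$. This contradicts Lemma 2.3. ∎

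## 3. The slope filtration

Every representation of $I$ in $\mathbb F_p$-vector spaces is a direct sum of interval modules $[s,t]$. Between two intervals,

* $\mathrm{Hom}([s,t],[s',t'])\ne0$ only if $s\le s'\le t\le t'$;
* $\mathrm{Ext}^1([s,t],[s',t'])\ne0$ only if $s'<s\le t'+1\le t$.

There are no higher Ext groups.

Define the *slope* of $[s,t]$ to be $s+t-2$, and put $\ell=2r-1$. Slopes lie in $\{0,\dots,\ell-1\}$. Homomorphisms never lower the slope, while $\mathrm{Ext}^1$ classes strictly lower it. In particular, the sum $V_{\ge a}$ of the summands of slope at least $a$ is a functorial subobject of a representation $V$.

**Construction 3.1.** Let $W$ be a bounded diagram of $\mathbb F_p$-modules. For $0\le a<\ell$, set
$$W_{\ge\ell t+a}=\tau_{\ge t}W\times_{\Sigma^t\pi_tW}\Sigma^t(\pi_tW)_{\ge a}.$$
This is a finite filtration that refines the Postnikov filtration. It is functorial in $W$, and it commutes with suspension after reindexing by $\ell$. We write $\mathrm{Hom}_{\mathrm{fil}}$ for morphisms of filtered diagrams.

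**Proposition 3.2.** *Let $W,W'$ be bounded diagrams of $\mathbb F_p$-modules.*

1. *$\mathrm{Hom}^s_{\mathrm{fil}}(W,W')=0$ for $s>n$.*
2. *If $W$ and $W'$ have homotopy only in degrees $[0,q-1]$, then $\mathrm{Hom}^s(W,W')=0$ for $s>q+n$.*

*Proof.* Write $i=\ell t+a$ and $j=\ell t'+a'$. Fix $e,e'\in P$ and consider the mapping spectrum, over $I$, from $\mathrm{gr}_iW(e)$ to $\mathrm{gr}_jW'(e')$. It has a Hom group in degree $t'-t$ and an $\mathrm{Ext}^1$ group in degree $t'-t-1$. The latter vanishes if $a'\ge a$. So this spectrum is $\lfloor(j-i)/\ell\rfloor$-connective.

A mapping spectrum over $P\times I$ is a totalization of such spectra over the chains in $P$, and these have length at most $n$. Therefore
$$\mathrm{Hom}^s(\mathrm{gr}_iW,\mathrm{gr}_jW')=0\qquad\text{for }s>n-\lfloor(j-i)/\ell\rfloor .$$

The filtered mapping spectrum is a finite extension of the spectra $\mathrm{map}(\mathrm{gr}_iW,\mathrm{gr}_jW')$ with $j\ge i$. This gives (1). In (2) all pairs $i,j$ occur, but $\lfloor(j-i)/\ell\rfloor\ge-q$. ∎

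The Postnikov filtration alone would give $n+1$ in place of $n$ in part (1).

## 4. Bocksteins and lifts

In this section $R$ is any ring spectrum with $\pi_*R=\mathbb F_p[v]$ and $|v|=q$. The two examples are $k(h)$ and the dg algebra $\mathbb F_p[v]$. All objects are bounded below functors on a fixed finite poset, so the discussion applies to filtered diagrams too. Unadorned Hom groups are $\mathbb F_p$-linear.

### 4.1. The first obstruction

Let $T=\mathbb F_p\otimes_R(-)$, the left adjoint of restriction of scalars. On underlying spectra, $TM$ is the cofiber of $v\colon\Sigma^qM\to M$. Thus $TM=0$ implies $M=0$. We call this *Nakayama's lemma*.

The fiber of $\mathbb F_p\otimes_R\mathbb F_p\to\mathbb F_p$ has a single homotopy group, namely $\mathbb F_p$ in degree $q+1$. So it is $\Sigma^{q+1}\mathbb F_p$ as a bimodule. Every $\mathbb F_p$-linear object $W$ therefore has a natural fiber sequence
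$$\Sigma^{q+1}W\longrightarrow TW\xrightarrow{\ \varepsilon\ }W\xrightarrow{\ \theta_W\ }\Sigma^{q+2}W.\tag{4.1}$$
Mapping into $W'$ gives an exact sequence
$$\mathrm{Hom}^{q+1}(W,W')\to\mathrm{Hom}^{q+1}_R(W,W')\xrightarrow{\ \sigma\ }\mathrm{Hom}^0(W,W')\to\mathrm{Hom}^{q+2}(W,W').\tag{4.2}$$

**Definition 4.1.** A *Bockstein* on $W$ is a class $\partial\in\mathrm{Hom}^{q+1}_R(W,W)$ with $\sigma(\partial)=\mathrm{id}$.

Equivalently, a Bockstein is a retraction of the first map in (4.1). One exists if and only if $\theta_W=0$.

Suppose that $M$ is a lift of $W$, meaning $TM\simeq W$, and let $u\colon M\to W$ be the unit. Precomposition with $u$ gives a map
$$\mathrm{Hom}^*_R(W,W')\to\mathrm{Hom}^*_R(M,W')=\mathrm{Hom}^*(W,W'),$$
which is left inverse to restriction of scalars. So the first map in (4.2) is injective and the last is zero. It follows that there is a unique Bockstein $\partial_M$ with $\partial_Mu=0$.

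The tower $\tau_{\le jq}R\otimes_RM$ converges to $M$ and has layers $\Sigma^{jq}W$. Its first connecting map is obtained by tensoring with $M$ the non-zero $k$-invariant of $\tau_{\le q}R$. Normalize (4.1) so that this $k$-invariant has $\sigma=1$. The connecting map is then a Bockstein killed by $u$, and so
$$\tau_{\le q}R\otimes_RM\simeq\mathrm{fib}(\partial_M).\tag{4.3}$$

### 4.2. Higher obstructions

**Lemma 4.2.**

1. *Suppose $\mathrm{Hom}^{jq+2}(W,W)=0$ for all $j\ge2$. Then every Bockstein on $W$ equals $\partial_M$ for some lift $M$.*
2. *Let $M,M'$ be lifts of $W,W'$, and let $\phi\in\mathrm{Hom}^0(W,W')$. The class $\partial_{M'}\phi-\phi\,\partial_M$ lies in $\mathrm{Hom}^{q+1}(W,W')$. It is the obstruction to lifting $\phi u$ to $\tau_{\le q}R\otimes_RM'$. If it vanishes, and $\mathrm{Hom}^{jq+1}(W,W')=0$ for all $j\ge2$, then $\phi$ lifts to a map $M\to M'$.*

*Proof.* (1) We build a tower of $R$-linear objects $M_j$ with split fiber sequences
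$$\Sigma^{(j+1)q+1}W\to TM_j\to W.$$
Start with $M_0=W$ and the retraction given by the Bockstein $\partial$.

Given $M_j$ and a retraction, let $d\colon M_j\to\Sigma^{(j+1)q+1}W$ be its adjoint, and put $M_{j+1}=\mathrm{fib}(d)$. The retraction is the composite $\varepsilon\circ Td$, and its fiber is $W$. The octahedral axiom and (4.1) give a fiber sequence
$$TM_{j+1}\to W\to\Sigma^{(j+2)q+2}W.$$
The second map vanishes by hypothesis, so the induction continues.

The connectivity of the layers tends to infinity. Hence $M=\lim M_j$ satisfies $TM\simeq W$. The unit $M\to W$ factors through $M_1=\mathrm{fib}(\partial)$, so $\partial_M=\partial$.

(2) The class is killed by $\sigma$, so it is $\mathbb F_p$-linear. Its composite with $u$ is $\partial_{M'}\phi u$, which is the stated obstruction by (4.3). The obstructions at the later stages of the tower for $M'$ lie in
$$\mathrm{Hom}^{jq+1}_R(M,W')=\mathrm{Hom}^{jq+1}(W,W'),\qquad j\ge2.\qquad∎$$

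## 5. Proofs of the main theorems

### 5.1. Proof of Theorem 1.2

**Proposition 5.1.** *Let $W,W'$ be bounded diagrams of $\mathbb F_p$-modules.*

1. *If $n\le q+1$, then $W$ has a Bockstein $\partial_W$ that preserves the slope filtration. It also has a lift $LW$ with $\partial_{LW}=\partial_W$.*
2. *If $n\le q$, then every $x\in\mathrm{Hom}^i(W,W')$ lifts to $\mathrm{Hom}^i_R(LW,LW')$. Moreover $\partial_{W'}x=(-1)^ix\,\partial_W$.*

*Proof.* Apply Section 4 to filtered diagrams.

If $n\le q+1$, Proposition 3.2(1) gives $\mathrm{Hom}^{jq+2}_{\mathrm{fil}}(W,W)=0$ for all $j\ge1$. The case $j=1$ provides a filtered Bockstein. Lemma 4.2(1) then provides a filtered lift. Forgetting the filtration proves (1).

For (2), regard $x$ as a map $W\to\Sigma^iW'$. It is filtered, because the slope filtration is functorial. The object $\Sigma^iLW'$ is a filtered lift of its target. For $n\le q$ we have $\mathrm{Hom}^{jq+1}_{\mathrm{fil}}(W,\Sigma^iW')=0$ for all $j\ge1$. Lemma 4.2(2) now gives both claims, with the sign coming from the suspension. ∎

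Take $R=k(h)$ and write $\mathcal W=\rho^*W$, using Lemma 2.3. By Nakayama's lemma, $LW$ is reduced.

Microstalks are finite limits of stalks, so they are bounded below and commute with $T$. Another application of Nakayama's lemma gives $SS(\rho^*LW)=SS(\mathcal W)$. Thus $\rho^*LW$ is the required lift. The claim about morphisms follows from Proposition 5.1(2) and the full faithfulness of $\rho^*$. ∎

### 5.2. Proof of Theorem 1.4

Let $K$ be either $K(h)$ or $\mathbb F_p[v^{\pm1}]$, and put $R=\tau_{\ge0}K$. We describe diagrams of $K$-modules by data that do not depend on which ring $K$ is.

*Step 1: reduction to one period.* Let $F$ be a diagram of $K$-modules. Put $M=\tau_{\ge0}F$ and $W=TM$. As a diagram of spectra, $W$ is $\tau_{[0,q-1]}F$.

Conversely, let $W$ be an $\mathbb F_p$-linear diagram with homotopy in degrees $[0,q-1]$, and let $M$ be a lift. The cofiber sequence $\Sigma^qM\to M\to W$ shows that $M$ is connective and that $v\colon\pi_tM\to\pi_{t+q}M$ is bijective for $t\ge0$. Hence $M=\tau_{\ge0}(K\otimes_RM)$.

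So diagrams of $K$-modules are the same as lifts of such diagrams $W$.

*Step 2: a normal form.* Choose $\partial_W$ as in Proposition 5.1 and set
$$\kappa=\partial_M-\partial_W\in\mathrm{Hom}^{q+1}(W,W).$$

By Proposition 3.2(2), $\mathrm{Hom}^s(W,W)=0$ for $s>q+n$. When $n\le q+1$, this includes all $s\ge2q+2$. By Lemma 4.2(1), every pair $(W,\kappa)$ therefore arises from some $F$.

When $n\le q$, the vanishing range includes $s=2q+1$. Moreover, $\partial_W$ commutes with all isomorphisms, by Proposition 5.1(2). By Lemma 4.2(2) and Nakayama's lemma, two diagrams are then equivalent if and only if their pairs $(W,\kappa)$ are isomorphic.

Say that diagrams over the two rings *correspond* if they have the same pair $(W,\kappa)$. Each diagram has a partner when $n\le q+1$. When $n\le q$, this gives a bijection on isomorphism classes.

*Step 3: microsupport.* We claim that $(W,\kappa)$ determines each $\tau_{[t,t+1]}F$ as a diagram of spectra. By periodicity, we may assume $0\le t\le q-1$. For $t\le q-2$, this truncation is a truncation of $W$.

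For $t=q-1$, equation (4.3) gives $\tau_{\le2q-1}M=\mathrm{fib}(\partial_M)$. So the relevant $k$-invariant is, up to a universal sign, the composite
$$\Sigma^{q-1}\pi_{q-1}W\to W\xrightarrow{\ \partial_W+\kappa\ }\Sigma^{q+1}W\to\Sigma^{q+1}\pi_0W.$$
The map $\partial_W$ preserves the filtration. It therefore sends $\tau_{\ge q-1}W$ into $\Sigma^{q+1}\tau_{\ge q-1}W$. Since $q\ge2$, it contributes zero to the composite. This proves the claim.

By Lemma 2.4, if one of two corresponding diagrams defines an object of $\mathrm{Sh}_\Lambda$, then so does the other. Finally, the microstalk at a generic point of the front is the fiber of one arrow of the diagram. Its homotopy groups, as graded vector spaces, are determined by $\pi_*F$. ∎

### 5.3. Proof of Corollary 1.5

Tensoring a non-zero $\mathbb F_p$-sheaf with $\mathbb F_p[v^{\pm1}]$ gives a non-zero periodic sheaf, and a periodic sheaf is in particular an $\mathbb F_p$-sheaf. Corresponding diagrams in Section 5.2 vanish together. This proves (1).

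For (2), note that $\mathrm{Sh}_\Lambda(\mathbb S)$ is cut out of the category of diagrams by the vanishing of certain finite limits. It is thus presentable and closed under limits and colimits.

Choose a value $(e,j)$ at which some object is non-zero. Evaluation at $(e,j)$ is corepresented by an object $\mathcal P\in\mathrm{Sh}_\Lambda(\mathbb S)$. Then $A=\mathrm{map}(\mathcal P,\mathcal P)$ is a non-zero ring spectrum, and it is a stalk of $\mathcal P$.

Apply the nilpotence theorem [HS, Theorem 3] to the unit of a non-zero localization $A_{(p)}$. It gives $K(h)\otimes A\ne0$ for some $0\le h\le\infty$. So $K(h)\otimes\mathcal P$ is a non-zero object of $\mathrm{Sh}_\Lambda(K(h))$.

The cases $K(0)=\mathbb Q$ and $K(\infty)=\mathbb F_p$ are excluded because $\mathrm{Sh}_\Lambda(\mathbb Z)=0$. Part (1) excludes every pair with $2p^h>n$. This proves (2), and (3) follows because $2p^h\ge4$. ∎

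### 5.4. Proof of Theorem 1.6

Take $R=k(h)$. Write $\mathcal G=\rho^*G$, and put $W=\mathbb F_p\otimes G$ and $M=R\otimes G$. Use primes for the objects attached to $\mathcal G'$. Define
$$w_h(\mathcal G)=\partial_M-\partial_W\in\mathrm{Hom}^{q+1}(W,W).$$

The first $k$-invariant of $k(h)$ is $Q_h$, up to a unit that we absorb into $w_h$. So $Q_hx$ is the obstruction to lifting $x$ to $\tau_{\le q}R\otimes G'$. By Lemma 4.2(2), this obstruction is
$$\partial_{M'}x-(-1)^ix\,\partial_M.$$
Subtracting the identity of Proposition 5.1(2) gives the Wu formula.

Under the extra hypothesis, Lemma 4.2(2) lifts the identity of $W$ to a map $M\to LW$. This map is an equivalence by Nakayama's lemma, and likewise $M'\simeq LW'$.

Put $Y=\mathrm{map}(G,G')$. This is a finite limit of mapping spectra between finite spectra, so $\mathrm{map}_R(M,M')=R\otimes Y$. Proposition 5.1(2) now says that $k(h)_*Y\to H_*(Y;\mathbb F_p)$ is surjective. The differentials in the Atiyah–Hirzebruch spectral sequence are $v$-linear, so they all vanish. ∎

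### 5.5. Proof of Corollary 1.7

Let $\mathcal F_f$ be the proper pushforward of $\mathbb S_{\{z\ge f\}}$ to $B\times\mathbb R$. It has finite stalks. The spectrum $\mathrm{map}(\mathcal F_{f_0},\mathcal F_{f_1})$ is the Spanier–Whitehead dual of $C(f_0,f_1)$; see [TT, §1.5], following [Sh, Theorem 8]. This identification is used only here.

Let $f$ be either $f_0$ or $f_1$, and let $\Lambda$ be the Legendrian it generates. At level zero, the difference function of $f$ has a Morse–Bott critical manifold $\Lambda$ of index $N$. So $C(f,f)$ is an extension of $C(\Lambda,f)$ by a spectrum with homology in degrees $[0,n]$.

The spectral Seidel isomorphism of [TT] gives $C(\Lambda,f)\simeq\Sigma^\infty(L_0/\Lambda)$, where $L_0$ is the compact $(n+1)$-dimensional part of the filling. Hence the mod $p$ endomorphisms of $\mathcal F_f$ vanish in degrees above $n+1$.

Since $n+1\le q$, Theorem 1.6 applies on the union of the two Legendrians. Spanier–Whitehead duality preserves both dimensions in the statement, and the corollary follows. ∎

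## 6. Sharpness (Theorem 1.3)

Let $p\ge5$, $m=p^h$ and $n=2m=q+2$. Let $U$ be the lens space $S^{2m+1}/C_p$ with an open ball removed. The plan is to find an obstructed local system on $U$, and then to realize $U$ as a Lagrangian filling.

### 6.1. An obstructed local system

Let $\mathcal L$ be the rank two $\mathbb F_p$-local system on $U$ on which a generator $\gamma\in C_p$ acts by a non-trivial unipotent matrix. We regard local systems as functors on the face poset of a triangulation, and take $R=k(h)$.

**Lemma 6.1.** *The class $\theta_{\mathcal L}\in H^{2m}(U;\mathrm{End}\,\mathcal L)$ is non-zero.*

*Proof.* There is a fiber sequence
$$\mathbb F_p\xrightarrow{\ a\ }\mathcal L\xrightarrow{\ b\ }\mathbb F_p\xrightarrow{\ x\ }\Sigma\mathbb F_p,$$
where $x$ generates $H^1(U;\mathbb F_p)$. The constant lifts give null-homotopies of $\theta$ on the two constant terms. Their failure to commute with $x$ is the obstruction of Lemma 4.2(2), namely $Q_hx=(\beta x)^m$.

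Since $\theta$ is a natural transformation of exact functors, $\theta_{\mathcal L}$ is, up to a unit, the composite $a\circ(\beta x)^m\circ b$. Under the isomorphism
$$H^{2m}(C_p;\mathrm{End}\,\mathcal L)\cong(\mathrm{End}\,\mathcal L)^{C_p}\big/(\gamma-1)^{p-1}\mathrm{End}\,\mathcal L,$$
this class corresponds to a unit multiple of the non-zero endomorphism $ab$.

We have $(\gamma-1)^3=0$ on $\mathrm{End}\,\mathcal L$, so the denominator vanishes for $p\ge5$. Finally, $U$ is homotopy equivalent to the $2m$-skeleton of $BC_p$. Restriction to $U$ is therefore injective in degree $2m$. ∎

### 6.2. Proof of Theorem 1.3

We use two results.

* **The h-principle [EGL].** In a flexible Weinstein domain of dimension at least eight, every formal Lagrangian embedding of a connected manifold with non-empty boundary is formally isotopic to an exact Lagrangian embedding with Legendrian boundary.
* **Sheaf quantization [JT, J].** Let $U\subset T^*X$ be an exact Lagrangian, conical at infinity over $\Lambda$, whose stable Gauss map is null-homotopic. Then there is an exact, fully faithful functor $\Psi$ from local systems of spectra on $U$ to sheaves of spectra with microsupport at infinity in $\Lambda$. At a generic point of $X$, the stalk is a finite extension of shifts of the stalks of the local system at the points of $U$ above it.

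Put $B=\mathbb{CP}^m$. The lens space is a circle bundle over $B$. So there is a map $\pi\colon U\to B$ with $TU\cong\pi^*TB\oplus\mathbb R$. This gives a Lagrangian bundle map from $TU$ to the tangent bundle of the subcritical Weinstein manifold $T^*B\times\mathbb C$, with null-homotopic Gauss map.

By general position, and by pushing double points off the boundary, the underlying map is homotopic to a proper embedding. The manifold $U$ has the homotopy type of an $n$-complex, and the Stiefel manifold $V_{n+1}(\mathbb R^{2n+2})$ is $n$-connected. So the differential of the embedding is homotopic to the Lagrangian bundle map through injective maps. We thus have a formal Lagrangian embedding, and [EGL] makes it genuine.

Its boundary is a Legendrian sphere $\Lambda$. By general position, $\Lambda$ misses the core of a page of the trivial open book on the boundary of $T^*B\times\mathbb C$. It can therefore be isotoped into the complement of that page, which is $J^1B$.

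Stopping $T^*B\times\mathbb C$ at two nearby copies of this core gives the cotangent sector of $B\times[0,1]$. So we may regard $U$ as an exact Lagrangian in $T^*(B\times\mathbb R)$. It has compact projection to the base and is conical at infinity over $\Lambda\subset J^1B$.

Passing to module objects, $\Psi$ induces fully faithful functors over $R$ and over $\mathbb F_p$. They commute with restriction of scalars. They also commute with $T$, which is a cofiber on underlying objects.

The sheaf $\mathcal W=\Psi(\mathcal L)$ is bounded and compactly supported, and by Lemma 6.1,
$$\theta_{\mathcal W}=\Psi(\theta_{\mathcal L})\ne0.$$
So $\mathcal W$ has no Bockstein, and hence no lift.

For larger $n$, take the product of $\Lambda$ with the zero section of a torus and pull back $\mathcal W$. A lift of the pullback would restrict to a lift of $\mathcal W$. ∎
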